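\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\prism{C_5\mathbin{\square}K_2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Independent domination versus domination\\ in cubic and $4$-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma(G)$ be the smallest size of a dominating set of a graph $G$, and let $i(G)$ be the smallest size of a dominating set that is also independent. O and West asked whether $i(G)\le\frac54\gamma(G)$ for all but finitely many connected cubic graphs. We answer this in the negative by constructing, for every $k\ge3$, a connected planar cubic graph with $24k$ vertices, $\gamma=7k$, and $i=9k$. Together with a recent theorem of Bre\v{s}ar, Dravec, and Henning, this shows that the correct constant is exactly $\frac97$. The bound $\frac54$ also fails for infinitely many $3$-connected cubic graphs. In addition, we construct infinitely many connected $4$-regular graphs with $i\ge\frac{11}{7}\gamma$, which answers a question of Goddard, Henning, Lyle, and Southey in the negative.
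\end{abstract}

\section{Introduction}

We consider only finite graphs without loops or parallel edges. The vertex set of a graph $G$ is denoted by $V(G)$, and $G[X]$ is the subgraph induced by $X\subseteq V(G)$. A \emph{leaf} is a vertex of degree~$1$, and a graph is \emph{cubic} if it is $3$-regular. The \emph{prism} $\prism$ consists of two cycles $x_0x_1x_2x_3x_4$ and $y_0y_1y_2y_3y_4$ and the five edges $x_jy_j$, which we call \emph{rungs}.

A set $S$ of vertices \emph{dominates} a vertex $v$ if it contains $v$ or a neighbor of $v$, and $S$ is a \emph{dominating set} if it dominates every vertex. The \emph{domination number} $\gamma(G)$ is the smallest size of a dominating set of $G$. The \emph{independent domination number} $i(G)$ is the smallest size of a dominating set whose vertices are pairwise non-adjacent. Thus $\gamma(G)\le i(G)$.

Our subject is how far apart these two numbers can be in a regular graph. For cubic graphs the problem goes back at least to Barefoot, Harary, and Jones~\cite{BHJ}, and Kostochka~\cite{Kos} showed that the difference is unbounded even for $3$-connected cubic graphs. Goddard, Henning, Lyle, and Southey~\cite{GHLS} proved that $i(G)\le\frac32\gamma(G)$ for every connected cubic graph $G$, with equality only for $K_{3,3}$. Southey and Henning~\cite{SH} lowered the constant to $\frac43$ for the remaining graphs, with equality only for the prism, and conjectured that it can be lowered to $\frac65$ for large graphs. O and West~\cite{OW} disproved that conjecture by an infinite family with ratio $\frac54$. They asked whether only finitely many connected cubic graphs have ratio greater than $\frac54$; the question is repeated in~\cite{CCP,KST}.

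Our main theorem answers this question and determines the best constant, both for the ratio and for the difference.

\begin{theorem}\label{thm:form1}
If $G$ is a connected cubic graph other than $K_{3,3}$ and $\prism$, then
\[
i(G)\le\tfrac97\gamma(G)\qquad\text{and}\qquad i(G)-\gamma(G)\le\tfrac1{12}\abs{V(G)}.
\]
For every integer $k\ge3$, there is a connected planar cubic graph on $24k$ vertices attaining equality in both.
\end{theorem}

What is new in Theorem~\ref{thm:form1} is the extremal family. The two inequalities follow quickly from the next theorem, which appears in a recent preprint.

\begin{theorem}[Bre\v{s}ar, Dravec, and Henning~\cite{BDH}]\label{thm:BDH}
If $G$ is a connected cubic graph other than $K_{3,3}$ and $\prism$, then $i(G)\le\frac38\abs{V(G)}$.
\end{theorem}

The passage from such a bound to a bound on the ratio is a known argument. It was used in~\cite{SH,CCP} and treated in general by Brinkmann and Van Overberghe~\cite{BV}, and we claim no credit for it. Theorem~\ref{thm:BDH} is used nowhere else, so our negative answers do not depend on it.

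The extremal family is the case $t=1$ of the following theorem.

\begin{theorem}\label{thm:form2}
Let $t\in\{1,2,3\}$ and let $k$ be an integer with $tk\ge3$. There is a $t$-connected cubic graph $G_{t,k}$ on $(14t+10)k$ vertices such that
\[
\gamma(G_{t,k})=(4t+3)k\qquad\text{and}\qquad i(G_{t,k})=(5t+4)k.
\]
Moreover, $G_{1,k}$ is planar.
\end{theorem}

The three ratios are $\frac97$, $\frac{14}{11}$, and $\frac{19}{15}$, and all of them exceed $\frac54$. So the answer to the question of O and West remains negative for $3$-connected graphs. It had also been asked whether $i(G)-\gamma(G)\le\frac1{16}\abs{V(G)}$ for all $3$-connected cubic graphs with at least $12$ vertices, and Brinkmann and Van Overberghe~\cite{BV} found a graph violating this. The graphs $G_{3,k}$ form an infinite family in which the difference is $\frac1{13}$ of the number of vertices.

\begin{proof}[Proof of Theorem~\ref{thm:form1} assuming Theorem~\ref{thm:form2}]
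Let $n=\abs{V(G)}$. Lemma~\ref{lem:upper} below gives $3\gamma(G)\ge i(G)+\frac n2$, and Theorem~\ref{thm:BDH} gives $n\ge\frac83i(G)$. Hence $3\gamma(G)\ge\frac73i(G)$ and
\[
3\bigl(i(G)-\gamma(G)\bigr)\le2i(G)-\tfrac n2\le\tfrac n4.
\]
The graph $G_{1,k}$ has $n=24k$, $\gamma=7k$, and $i=9k$, and so it attains both bounds.
\end{proof}

For connected $4$-regular graphs other than $K_{4,4}$, Goddard et al.~\cite{GHLS} asked whether $i(G)\le\frac32\gamma(G)$. Cho, Choi, and Park~\cite{CCP} proved this with $\frac95$ in place of $\frac32$, and the same constant is obtained in~\cite{BV}. We show that this question has a negative answer too.

\begin{theorem}\label{thm:four}
For every positive integer $k$, there is a connected $4$-regular graph $F_k$ on $31k$ vertices such that $\gamma(F_k)\le7k$ and $i(F_k)=11k$.
\end{theorem}

Thus the best constant for these graphs lies between $\frac{11}7$ and $\frac95$. We do not determine it, nor do we know whether $\frac{14}{11}$ and $\frac{19}{15}$ are optimal for large $2$-connected and $3$-connected cubic graphs.

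We use a lemma from the work of Cho, Kim, Kim, and Oum~\cite{CKKO} on graphs of bounded maximum degree. Their key observation is that turning a vertex into a leaf never decreases $i$, and their extremal graphs are accordingly made of small special pieces joined at leaves. Our cubic graphs are also made of small pieces, joined by edges between leaves. For a graph $H$, let $i^\circ(H)$ be the smallest size of an independent set that dominates every vertex other than the leaves. If $G$ is obtained from $H$ by adding edges between leaves, then we have the following two inequalities.
\begin{enumerate}[(1)]
\item $i(G)\le i(H)$, by the observation of~\cite{CKKO}.
\item $i(G)\ge i^\circ(H)$.
\end{enumerate}
Hence it is enough to find one graph $H$ with all degrees $1$ or $3$, at least one leaf, and $i^\circ(H)=i(H)>\frac54\gamma(H)$. The prism has a large ratio but no leaf. The main step is an operation that gives the prism a leaf while raising $\gamma$ by only $4$ and $i^\circ$ by $5$; see Figure~\ref{fig:H}. The graph inserted by this operation also occurs as a subgraph in an extremal family for Theorem~\ref{thm:BDH} given in~\cite{BDH}, and copies of $K_{2,3}$ play a similar role in the examples of~\cite{OW}.

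\begin{figure}
\centering
\begin{tikzpicture}[scale=.95,
 v/.style={circle,draw,fill=white,inner sep=0pt,minimum width=5pt},
 d/.style={circle,draw,fill=black,inner sep=0pt,minimum width=5pt}]
\node[d,label=above:$x_0$] (x0) at (-1,.6){};
\node[v] (x1) at (-2,.6){};
\node[v] (x2) at (-3,.6){};
\node[v] (x3) at (-4,.6){};
\node[v,label=left:$x_4$] (x4) at (-5,.6){};
\node[v,label=below:$y_0$] (y0) at (-1,-.6){};
\node[v] (y1) at (-2,-.6){};
\node[d] (y2) at (-3,-.6){};
\node[d] (y3) at (-4,-.6){};
\node[v,label=left:$y_4$] (y4) at (-5,-.6){};
\draw (x0)--(x1)--(x2)--(x3)--(x4) to[bend left=30] (x0);
\draw (y0)--(y1)--(y2)--(y3)--(y4) to[bend right=30] (y0);
\foreach \j in {1,2,3,4} \draw (x\j)--(y\j);
\node[v,label=above:$s$] (s) at (0,.6){};
\node[d,label=below:$s'$] (ss) at (0,-.6){};
\foreach \j in {1,2,4}{
 \node[v,label=above:$p_\j$] (p\j) at (\j,.6){};
 \node[v,label=below:$q_\j$] (q\j) at (\j,-.6){};}
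\node[d,label=above:$p_3$] (p3) at (3,.6){};
\node[d,label=below:$q_3$] (q3) at (3,-.6){};
\node[v,label=above:$r$] (r) at (5,.6){};
\node[v,label=below:$r'$] (rr) at (5,-.6){};
\node[d,label=above:$a$] (a) at (6,0){};
\node[v,label=above:$\ell$] (l) at (7,0){};
\draw (x0)--(s)--(p1)--(p2)--(p3)--(p4)--(r)--(a)--(l);
\draw (y0)--(ss)--(q1)--(q2)--(q3)--(q4)--(rr)--(a);
\draw (s)--(q1) (ss)--(p1) (p2)--(q2) (p3)--(q3) (p4)--(rr) (q4)--(r);
\end{tikzpicture}
\caption{The graph $H_1$, with $\gamma(H_1)=7$ and $i^\circ(H_1)=i(H_1)=9$. The black vertices form a dominating set. Joining the leaves of $k$ copies by a cycle gives $G_{1,k}$.}\label{fig:H}
\end{figure}

In Section~\ref{sec:lem} we collect some lemmas, among them (1) and (2). In Section~\ref{sec:special} we define our special graphs and compute their parameters. Theorems~\ref{thm:form2} and~\ref{thm:four} are proved in Section~\ref{sec:main}.

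\section{Several lemmas}\label{sec:lem}

We begin with the precise form of the observation mentioned above.

\begin{lemma}[Cho, Kim, Kim, and Oum~{\cite[Lemma 2.1]{CKKO}}]\label{lem:CKKO}
Let $w$ be a vertex of degree at least $2$ in a graph $G$. If $G'$ arises from $G$ by removing every edge at $w$ except one, then $i(G)\le i(G')$.
\end{lemma}

\begin{lemma}\label{lem:leaves}
If $G$ is obtained from a graph $H$ by adding edges between leaves of $H$, then $i^\circ(H)\le i(G)\le i(H)$.
\end{lemma}
\begin{proof}
Starting from $G$, visit the leaves of $H$ one at a time and remove the added edges that are still incident with the current leaf. By Lemma~\ref{lem:CKKO}, no step decreases $i$, and so $i(G)\le i(H)$.

Now let $S$ be an independent dominating set of $G$. Then $S$ is independent in $H$. A vertex that is not a leaf of $H$ has the same neighbors in $H$ as in $G$, so $S$ dominates it in $H$. Therefore $i^\circ(H)\le\abs S$.
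\end{proof}

The next lemma is the standard exchange argument behind the bounds in~\cite{SH,CCP}. We include a proof for completeness.

\begin{lemma}\label{lem:upper}
If $G$ is an $n$-vertex graph of maximum degree at most $3$, then $i(G)\le3\gamma(G)-\frac n2$.
\end{lemma}
\begin{proof}
Choose a minimum dominating set $D$ so that the number $m$ of edges of $G[D]$ is as small as possible. For $v\in D$, let $P(v)$ be the set of vertices outside $D$ whose only neighbor in $D$ is $v$.

Suppose that $v\in D$ has a neighbor in $D$. If $P(v)=\emptyset$, then $D\setminus\{v\}$ is a smaller dominating set. If $P(v)=\{w\}$, then $(D\setminus\{v\})\cup\{w\}$ is a minimum dominating set inducing fewer edges. Hence $\abs{P(v)}=2$ and $v$ has exactly one neighbor in $D$.

It follows that the edges of $G[D]$ form a matching. At most $3\abs D-2m$ edges leave $D$, and so $n\le4\abs D-2m$. Remove from $D$ one end of each edge of the matching. We obtain an independent set of size $\abs D-m$ that dominates all but $2m$ vertices. Extending it to a maximal independent set, we get
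\[
i(G)\le\abs D+m\le\abs D+\tfrac12\bigl(4\abs D-n\bigr).\qedhere
\]
\end{proof}

The prism has the dominating set $\{x_0,y_2,y_3\}$, while $i(\prism)=4$. We need the fact that four vertices are still required if both ends of a rung may be chosen.

\begin{lemma}\label{lem:prism}
Let $D$ be a dominating set of the prism. If every edge with both ends in $D$ is a rung, then $\abs D\ge4$.
\end{lemma}
\begin{proof}
Suppose that $\abs D\le3$. By symmetry, we may assume that $D$ contains none of $x_1,x_2,x_3,x_4$. Since $x_2$ and $x_3$ are dominated, $D$ contains both $y_2$ and $y_3$. But $y_2y_3$ is an edge that is not a rung, a contradiction.
\end{proof}

Our last lemma is folklore. Let $G_1$, $G_2$ be disjoint cubic graphs with $v_1\in V(G_1)$ and $v_2\in V(G_2)$. To \emph{replace $v_1$ by $G_2-v_2$} is to take the union of $G_1-v_1$ and $G_2-v_2$ and add a perfect matching between the neighbors of $v_1$ and the neighbors of $v_2$.

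\begin{lemma}\label{lem:replace}
Let $t\le3$. If $G_1$ is $t$-edge-connected and $G_2$ is $3$-edge-connected, then replacing $v_1$ by $G_2-v_2$ yields a $t$-edge-connected cubic graph $G$.
\end{lemma}
\begin{proof}
Let $A=V(G_1-v_1)$ and $B=V(G_2-v_2)$, and let $d(X)$ be the number of edges of $G$ leaving a set $X$. By the assumption, $d(X)\ge t$ if $\emptyset\ne X\subseteq A$, and $d(X)\ge3$ if $\emptyset\ne X\subseteq B$.

Let $X$ be any nonempty proper subset of $V(G)$. By passing to the complement, we may assume that $A\not\subseteq X$. We may also assume that $X\cap B\ne\emptyset$, since otherwise $X\subseteq A$. The complement of $X\cup B$ is a nonempty subset of $A$, so the submodularity of $d$ gives
\[
d(X)+3=d(X)+d(B)\ge d(X\cap B)+d(X\cup B)\ge3+t.\qedhere
\]
\end{proof}

\section{Special graphs}\label{sec:special}

Let $W$ be the graph on $14$ vertices that consists of the following.
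\begin{enumerate}[(i)]
\item Two paths $p_1p_2p_3p_4$ and $q_1q_2q_3q_4$, with the edges $p_2q_2$ and $p_3q_3$.
\item Two vertices $s$ and $s'$, each adjacent to $p_1$ and $q_1$.
\item Two vertices $r$ and $r'$, each adjacent to $p_4$ and $q_4$.
\item A vertex $a$ adjacent to $r$ and $r'$, and a leaf $\ell$ adjacent to $a$.
\end{enumerate}
To \emph{insert $W$ into an edge $xy$} is to delete $xy$ and add a new copy of $W$ together with the edges $xs$ and $ys'$.

For $t\in\{1,2,3\}$, the \emph{special graph} $H_t$ is obtained from the prism by inserting $W$ into each of the first $t$ of the rungs $x_0y_0$, $x_2y_2$, $x_3y_3$. It has $14t+10$ vertices. Exactly $t$ of them are leaves, and all others have degree $3$.

\begin{lemma}\label{lem:W}
Let $S$ be an independent set of $W$ that dominates every vertex outside $\{s,s',\ell\}$. Then $\abs S\ge5$. If $S$ contains both $s$ and $s'$, then $\abs S\ge6$.
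\end{lemma}
\begin{proof}
Let $\sigma=1$ if $S$ meets $\{s,s'\}$ and $\sigma=0$ otherwise. Similarly, let $\rho=1$ if $S$ meets $\{r,r'\}$ and $\rho=0$ otherwise.

If $\rho=1$, then $S$ avoids $p_4$, $q_4$, $a$, and so it contains both $r$ and $r'$. If $\rho=0$, then $S$ contains $a$ or $\ell$, because $a$ is dominated. Thus
\begin{equation}\label{eq:end}
\abs{S\cap\{r,r',a,\ell\}}\ge1+\rho.
\end{equation}

Let $L=\{p_1,\dots,p_4,q_1,\dots,q_4\}$. Let $L'$ be obtained from $L$ by removing $p_1,q_1$ if $\sigma=1$ and removing $p_4,q_4$ if $\rho=1$. The removed vertices are not in $S$, and no vertex of $L'$ has a neighbor in $S\setminus L$. So $S\cap L$ is an independent dominating set of $W[L']$. We claim that
\begin{equation}\label{eq:ladder}
\abs{S\cap L}\ge4-\sigma-\rho.
\end{equation}
If $\sigma+\rho=0$, then $W[L']$ has four leaves with distinct neighbors, and $S$ meets each of the four edges at these leaves. If $\sigma+\rho=2$, then $W[L']$ is a $4$-cycle, which no single vertex dominates. If $\sigma+\rho=1$, then $W[L']$ is a $4$-cycle with a leaf attached to each of two adjacent vertices $u$ and $v$, and $S$ meets both edges at the leaves. If $S\cap L$ had only two vertices, then it would have to be $\{u,v\}$ in order to dominate the other two vertices of the cycle, contrary to independence. This proves~\eqref{eq:ladder}.

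Adding \eqref{eq:end} and \eqref{eq:ladder}, we obtain $\abs{S\setminus\{s,s'\}}\ge5-\sigma$. Both assertions follow.
\end{proof}

\begin{proposition}\label{prop:special}
For $t\in\{1,2,3\}$, we have
\[
\gamma(H_t)=4t+3\qquad\text{and}\qquad i^\circ(H_t)=i(H_t)=5t+4.
\]
\end{proposition}
\begin{proof}
Let $P$ be the prism. We call a rung of $P$ \emph{modified} if $W$ has been inserted into it.

First we show that $\gamma(H_t)\le4t+3$. Let $D_0=\{x_0,y_2,y_3\}$. Each modified rung has exactly one end in $D_0$. Since $s$ and $s'$ are interchangeable in $W$, we may assume that this end is adjacent to $s$. Then $\{s',p_3,q_3,a\}$ dominates the other end of the rung and every vertex of that copy of $W$ except $s$, while $D_0$ dominates $s$. As $D_0$ is a dominating set of $P$, adding these four vertices for every modified rung gives a dominating set of $H_t$ of size $4t+3$.

Next we show that $i^\circ(H_t)\ge5t+4$. Let $S$ be an independent set of $H_t$ that dominates every vertex other than the leaves, and let $J=S\cap V(P)$. We say that a modified rung is \emph{heavy} if $S$ contains both $s$ and $s'$ in its copy of $W$, and we let $h$ be the number of heavy rungs. In a copy of $W$, only $s$ and $s'$ have neighbors outside the copy. So Lemma~\ref{lem:W} applies to the part of $S$ in each copy, and
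\begin{equation}\label{eq:count}
\abs S\ge\abs J+5t+h.
\end{equation}

Let $U$ be the set of vertices of $P$ that $J$ does not dominate in the graph $P$. We claim that the rung $zz'$ at every $z\in U$ is heavy. Since $S$ dominates $z$ in $H_t$, this rung is modified and $S$ contains the neighbor of $z$ in its copy of $W$, say $s$. Then $p_1,q_1\notin S$ by independence, and $z'\notin S$ because $z\in U$. These are all the neighbors of $s'$, and so $s'\in S$. This proves the claim.

Let $J'$ be a maximal independent set of $P[U]$. It contains at most one end of each rung, so $\abs{J'}\le h$ by the claim. The set $J\cup J'$ is a dominating set of $P$. No vertex of $J'$ has a neighbor in $J\cup J'$, and every edge of $P[J]$ is a modified rung because $S$ is independent in $H_t$. By Lemma~\ref{lem:prism},
\[
\abs J+h\ge\abs{J\cup J'}\ge4,
\]
and \eqref{eq:count} gives $\abs S\ge5t+4$.

Finally, by Lemma~\ref{lem:upper},
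\[
5t+4\le i^\circ(H_t)\le i(H_t)\le3\gamma(H_t)-(7t+5)\le5t+4,
\]
and so equality holds throughout.
\end{proof}

\section{Main theorems}\label{sec:main}

Let $t\in\{1,2,3\}$ and $tk\ge3$. Take $k$ disjoint copies of $H_t$, and for $1\le j\le k$ name the leaves of the $j$-th copy $\ell_j,\ell_{j+k},\dots,\ell_{j+(t-1)k}$. We define $G_{t,k}$ by adding the edges of the cycle $C=\ell_1\ell_2\cdots\ell_{tk}$.

\begin{proof}[Proof of Theorem~\ref{thm:form2}]
Let $G=G_{t,k}$. It is a cubic graph on $(14t+10)k$ vertices. Both $i$ and $i^\circ$ are additive over components, so Lemma~\ref{lem:leaves} and Proposition~\ref{prop:special} give $i(G)=(5t+4)k$. Adding edges does not increase $\gamma$, so $\gamma(G)\le(4t+3)k$. The reverse inequality holds because Lemma~\ref{lem:upper} gives $3\gamma(G)\ge(5t+4)k+(7t+5)k$.

The graph $W$ has a plane drawing with outer cycle $sp_1s'q_1$: draw the vertices $p_j$, $q_j$ as a ladder inside this cycle, and put $a$ and $\ell$ inside the cycle $p_4rq_4r'$. Since the prism is planar, so is $H_1$. The graph $G_{1,k}$ consists of $C$ and $k$ planar graphs, each attached to $C$ by a single edge, and hence it is planar.

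It remains to show that $G$ is $t$-connected. For a cubic graph this is equivalent to being $t$-edge-connected. Let $W^*$ be the cubic graph obtained from $W$ by adding the edges $\ell s$ and $\ell s'$. Each of the sets $\{s,s',p_1,q_1,\ell\}$ and $\{r,r',p_4,q_4,a\}$ induces $K_{2,3}$ in $W^*$, and contracting both sets gives $C_3\mathbin{\square}K_2$. As $K_{2,3}$ is $K_{3,3}$ minus a vertex, $W^*$ is $3$-edge-connected by Lemma~\ref{lem:replace}.

Let $G'$ be obtained from $G$ by contracting each copy of $W-\ell=W^*-\ell$ to a vertex. By Lemma~\ref{lem:replace}, it suffices to show that $G'$ is $t$-edge-connected. Observe that $G'$ consists of $C$ and $k$ prisms, each with $t$ rungs subdivided once, where every subdividing vertex is joined to its own vertex of $C$. Thus $G'$ is connected, and if $t=2$, then each of its edges lies on a cycle. So we may assume that $t=3$.

Let $P^*$ be obtained from the prism by subdividing the three modified rungs and joining the subdividing vertices to a new vertex $v$. An edge cut of $P^*$ that separates two vertices of the prism has at least three edges, because the prism is $3$-edge-connected. Any other edge cut has a side $X$ consisting of new vertices only. Such a set induces a forest, so at least $\abs X+2\ge3$ edges leave it. Hence $P^*$ is $3$-edge-connected.

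By Lemma~\ref{lem:replace} again, we may contract each copy of $P^*-v$ in $G'$. We are left with $C$ and $k$ vertices $v_1,\dots,v_k$, where $v_j$ is adjacent to $\ell_j$, $\ell_{j+k}$, $\ell_{j+2k}$. Consider an edge cut of this graph. If $C$ lies on one side, then the cut contains all three edges at some $v_j$. So we may assume that the cut contains exactly two edges of $C$. Then one side meets $C$ in a path with at most $3k/2$ vertices. Some $v_j$ has a neighbor on this path. It also has a neighbor off the path, since a subpath of $C$ containing all neighbors of $v_j$ has at least $2k+1$ vertices. Therefore the cut contains a third edge.
\end{proof}

For $4$-regular graphs we imitate leaves more directly. We use vertices that have three neighbors with identical neighborhoods. An independent dominating set either contains all three of these neighbors, which is expensive, or contains none of them, and then it has to treat the vertex as a leaf.

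\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $Q$ be the graph on $13$ vertices that consists of the following.
\begin{enumerate}[(i)]
\item A complete bipartite graph with parts $B=\{b_1,b_2,b_3\}$ and $\{c_0,c_1,c_2,c_3\}$.
\item Vertices $m_0,m_1,m_2,m_3$, with the edges $c_hm_h$ for $0\le h\le3$ and $m_0m_h$ for $1\le h\le3$.
\item A vertex $u$ adjacent to $m_1,m_2,m_3$, and a leaf $w$ adjacent to $u$.
\end{enumerate}
Let $Q'$ be a second copy of $Q$, whose vertices are written with primes. Let $R$ be obtained from $Q\cup Q'$ by adding the edges $m_hm'_h$ for $1\le h\le3$, two vertices $a$ and $z$, and a set $T$ of three vertices, each adjacent to $w$, $w'$, $a$, $z$. Then $R$ is a connected graph on $31$ vertices, in which $a$ and $z$ have degree $3$ and all other vertices have degree $4$.

Take $k$ disjoint copies $R_1,\dots,R_k$ of $R$, and write $Q_j$, $Q'_j$, $T_j$, $a_j$, $z_j$ for the corresponding parts of $R_j$. Let $F_k$ be obtained by adding the edges $a_jz_{j+1}$ for all $j$, with indices modulo $k$. It is a connected $4$-regular graph on $31k$ vertices.

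The set $\{b_1,c_0,u\}$ dominates $Q$, and $a_j$ dominates $T_j\cup\{a_j,z_{j+1}\}$. Hence $\gamma(F_k)\le7k$. If we use $\{c_0,c_1,c_2,c_3,u\}$ in each copy of $Q$ instead, then we obtain an independent dominating set. Hence $i(F_k)\le11k$.

Now let $S$ be an independent dominating set of $F_k$. We claim that $S$ contains at least four vertices of each copy of $Q-\{u,w\}$. If $S$ avoids $B$, then it meets each of the four disjoint edges $c_hm_h$, because $c_h$ is dominated. If $S$ meets $B$, then it avoids every $c_h$ and so contains all of $B$. In that case $S$ also contains one of $m_0,m_1,m_2,m_3$, because $m_0$ is dominated. This proves the claim.

The sets $X_j=V(Q_j)\cup V(Q'_j)\cup T_j\cup\{a_j,z_{j+1}\}$ partition $V(F_k)$. If $S$ meets $T_j$, then it contains all of $T_j$, since these three vertices have the same neighbors, and so $\abs{S\cap X_j}\ge4+4+3=11$. Suppose that $S$ avoids $T_j$. Since $w$, $w'$, and $a_j$ are dominated, $S$ meets $\{u,w\}$ in $Q_j$, meets $\{u',w'\}$ in $Q'_j$, and meets $\{a_j,z_{j+1}\}$. So $\abs{S\cap X_j}\ge5+5+1=11$. Summing over $j$, we conclude that $\abs S\ge11k$.
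\end{proof}

\end{document}
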